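\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathrm N}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ST}{\mathrm{ST}}
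\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Av}{Av}

\title{Effective Sato--Tate distribution for CM abelian varieties beyond the character-sum exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an abelian variety whose Sato--Tate group is connected of dimension $d$, Amri deduced from the Riemann hypothesis an effective Sato--Tate law with error $x^{1-1/(d+1)+\eps}$. We improve this exponent for abelian varieties with complex multiplication when $d$ is large and the degree $n$ of the base field is not much larger than $d$. Assuming only a zero-free half-plane for the relevant Hecke $L$-functions, we obtain the error $x^{1-\eta+\eps}$ for every piecewise smooth region and every interval of Frobenius traces, with an explicit $\eta\sim(\log_2n)/(2n)$. For the Jacobian of $Y^2=X^\ell+1$ over $\Q(\zeta_\ell)$, of dimension $g$, the saving $1/(g+1)$ becomes $(1+o(1))(\log_2g)/(4g)$. For regions whose boundary has dimension $q\le d-2$ we prove an unconditional bound. When the reflex field has degree $2d$ it reads $x^{q/d}+x^{1/2}$, and the exponent $q/d$ is best possible.
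\end{abstract}

\section{Introduction}
Error terms in equidistribution theorems for primes are usually obtained in two steps. The target set is approximated by a combination of characters, and each character sum is then bounded by means of the generalized Riemann hypothesis (GRH). This is how Lagarias and Odlyzko \cite{LO} treated the Chebotarev theorem, how Murty \cite{Murty} treated the Sato--Tate law for elliptic curves, and how Bucur, Fit\'e, and Kedlaya \cite{BFK} treated abelian varieties.

The strongest general result that we know of is due to Amri \cite[Theorems 4.1 and 4.2]{Amri}. Let $\A$ be an abelian variety over a number field $F$, with connected Sato--Tate group of dimension $d$, Haar measure $\mu$, and normalized Frobenius classes $\tilde g_\p$. Let $\Omega$ be a conjugation-invariant set whose boundary has finite upper Minkowski content in dimension $q$, where $0<q\le d-1$. Under the Mumford--Tate conjecture and GRH for the characters of the Sato--Tate group, and with logarithms absorbed in $x^\eps$, Amri's theorem states that
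\begin{equation}\label{amri}
\#\{\N\p\le x:\tilde g_\p\in\Omega\}=\mu(\Omega)\pi_F(x)+O\bigl(C_{\partial\Omega}\,x^{\frac d{2d-q}+\eps}\bigr).
\end{equation}
In the principal case $q=d-1$, which contains all intervals of traces, the saving in the exponent is $1/(d+1)$. When the group is a torus, the saving in \cite{BFK}, and in the motivic version of El Kaouni \cite{EK}, is $1/(2d)$.

We first improve the principal case for abelian varieties with complex multiplication (CM) over $F$, by exploiting cancellation between different characters. Put $n=[F:\Q]$. Under GRH, Theorem \ref{main} gives the error $O(x^{1-\eta+\eps})$ for every piecewise smooth region, where
\begin{equation}\label{etaGRH}
\eta=\max_{k\ge1}\frac{k+3}{2n+24+(k-1)2^{k+4}}\ \ge\ \frac{\log_2n-2\log_2\log_2n-O(1)}{2n}.
\end{equation}
Theorem \ref{trace} gives the same error uniformly for intervals of traces. We always have $n\ge2d$. If $n=2d$, then $\eta>1/(d+1)$ for every $d\ge84$, and the ratio of the two savings tends to infinity with $d$. This applies to the Jacobian of $Y^2=X^\ell+1$ over $\Q(\zeta_\ell)$ for every prime $\ell\ge173$. For large $d$ we improve on \eqref{amri} throughout the range $n\le(\frac12-\eps)d\log_2d$. Moreover, the lower bound in \eqref{etaGRH} survives when GRH is replaced by any fixed zero-free half-plane. Theorem \ref{main} also allows a disconnected Sato--Tate group and an abelian Chebotarev condition.

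We then turn to the remaining cases $q\le d-2$ of \eqref{amri}. Theorem \ref{thin} gives a bound with no unproved hypothesis, no smoothness assumption, and no restriction on $n$. When the reflex field has degree $2d$, it replaces $d/(2d-q)$ by $\max\{q/d,1/2\}$. The same theorem shows that, for any $q$, no estimate of the shape \eqref{amri} can have an exponent below $q/d$. In particular, a saving larger than $1/d$ cannot depend on the region through $C_{\partial\Omega}$ alone, so it is essential that Theorem \ref{main} uses more regularity.

The main tool is an estimate for sums of $e(\phi(\tilde g_\fa))$ over integral ideals $\fa$, valid for all smooth phases $\phi$ of a given size, with no curvature or rank condition (Proposition \ref{typeI}). Such a sum runs over a lattice, and the phase is unchanged when the lattice is divided by an algebraic integer whose Frobenius angles vanish. We may therefore treat the lattice as random, and we run Weyl differencing along a random chain of lattices. The way in which we keep the main term through each differencing step is adapted from Viola's proof that sums of small-bias generators fool polynomials \cite{Viola}. Differencing over number fields was used for the phase $t\log\N\fa$ by Heath-Brown \cite{HB88}. We pass to primes by Vaughan's identity, localizing one variable before applying the Cauchy--Schwarz inequality, as in work on Piatetski-Shapiro primes \cite{HB83}. Theorem \ref{thin} rests on the repulsion between angles that is familiar for Gaussian primes \cite{RW}, and its lower bound is in the spirit of Schmidt \cite{Schmidt}.

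For a fixed smooth region one expects the error $x^{1/2+\eps}$. We do not prove this, nor any saving independent of $n$. Our method also does not apply to abelian varieties without complex multiplication.

Section \ref{SecLattice} contains the lattice point estimates. Section \ref{SecFrame} describes the Frobenius classes through Hecke characters and states our hypothesis. The estimates for exponential sums and the three theorems are proved in Section \ref{SecArith}.

\paragraph{Notation and terminology.}
We put $e(t)=e^{2\pi it}$. The absolute norm is denoted by $\N$, and $\pi_F(x)$ counts the primes of $F$ of norm at most $x$. The M\"obius and von Mangoldt functions of $F$ are $\mu_F$ and $\Lambda$. A compact commutative Lie group $G$ of dimension $d$ carries its Haar probability measure $\mu$ and a fixed invariant metric. For $\chi\in\widehat G$, we let $|\chi|$ be the norm of its differential. As in \cite{Amri}, $Z^{(\Delta)}$ is the $\Delta$-neighbourhood of $Z\subseteq G$, and for a given integer $q$ we set
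$$C_{\partial\Omega}=\max\Bigl\{1,\ \sup_{0<\Delta\le1}\Delta^{q-d}\mu\bigl((\partial\Omega)^{(\Delta)}\bigr)\Bigr\}.$$
The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, on the fields and the abelian variety, on the fixed weights and parameters $k,\beta,\eps_0,J$, and on the implied constants in the hypotheses. We claim no uniformity in the conductor.

\section{Preliminary lattice point results}\label{SecLattice}
Let $F$ be a totally complex number field of degree $n=2m$, and let $V=F\otimes\R\cong\C^m$. The norm and trace extend to $V$. Fourier transforms on $V$ are taken with respect to the pairing $e(\Tr z\zeta)$ and its self-dual measure. Fix a fractional ideal $\fc$. Its dual lattice $\fc^*$ is again a fractional ideal.

\begin{definition}
A \emph{lattice of mesh $\delta$} is a lattice $u\fc$, where all coordinates of $u\in V$ have modulus $\asymp\delta$. A \emph{wave of size $\xi>0$} is a function $W=a\,e(\Phi)$ on $V$, where $a$ is smooth and supported in $|z|\ll1$, $\Phi$ is smooth and real, $\partial^\alpha a\ll_\alpha1$ for all multi-indices $\alpha$, and $\partial^\alpha\Phi\ll_\alpha\xi$ for all $\alpha\ne0$.
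\end{definition}

For any lattice $\Gamma\subset V$, define
$$\D(W,\Gamma)=\sup_{v\in V}\Bigl|\covol(\Gamma)\sum_{z\in v+\Gamma}W(z)-\int_VW\Bigr|.$$
Put $W_{y,y'}(z)=W(z-y)\overline{W(z-y')}$. If $W$ is a wave of size $\xi$ and $|y|,|y'|\ll\delta\le1$, then $W_{y,y'}$ is a wave of size $\xi\delta$, by the mean value theorem. By a \emph{coprime set} we mean a nonempty finite set of nonzero, pairwise coprime nonunits of $\mathcal O_F$.

\subsection{Differencing with a main term}
\begin{lem}\label{step}
Let $\Gamma$ have mesh $\delta\le1$, let $\cS$ be a coprime set, and let $W$ be a wave of size $\xi$. For each $s\in\cS$ there is a real measure $\nu_s$, depending only on $\Gamma$ and $s$, of total variation at most $2$ and supported in $|y|\ll\delta$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_{s\in\cS}\|W*\nu_s\|_2^2\ll\log(2+\xi)$.
\item For every lattice $\Gamma'\supseteq s^{-1}\Gamma$,
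$$\D(W,\Gamma')^2\ll\|W*\nu_s\|_2^2+\iint\D(W_{y,y'},\Gamma')\dd|\nu_s|(y)\dd|\nu_s|(y').$$
\end{enumerate}
\end{lem}
\begin{proof}
Convolve the normalized indicator function of a fundamental parallelepiped of $\fc$ with a smooth bump. This gives a nonnegative $\rho_0\in C_c^\infty(V)$ of integral $1$ whose Fourier transform vanishes on $\fc^*\setminus\{0\}$. Write $\Gamma=u\fc$ and $\rho(z)=\rho_0(z/u)/\N u$. Let $Y_s$ be the measure that gives mass $\covol(s^{-1}\Gamma)\rho(y)$ to each $y\in s^{-1}\Gamma$, and put $\nu_s=Y_s-\rho(y)\dd y$. By Poisson summation, $Y_s$ is a probability measure and
$$\widehat\nu_s(\zeta)=\sum_{0\ne\gamma\in s\fc^*}\widehat\rho_0(u\zeta+\gamma).$$
Since $\cS$ is a coprime set, a nonzero $\gamma\in\fc^*$ lies in $s\fc^*$ for only $O(\log(2+|\gamma|))$ elements $s\in\cS$. The rapid decay of $\widehat\rho_0$ and the bound $|\widehat\nu_s|\le2$ therefore give
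$$\sum_{s\in\cS}|\widehat\nu_s(\zeta)|^2\ll\log(2+|\zeta|)\le\log(2+\xi)+\frac{|\zeta|}{2+\xi}.$$
As $\|W\|_2\ll1$ and $\|\nabla W\|_2\ll1+\xi$, assertion (i) follows from Plancherel's formula.

For (ii), fix $v$ and put $\Av(f)=\covol(\Gamma')\sum_{z\in v+\Gamma'}f(z)$. Since $Y_s$ is supported on $\Gamma'$, we have $\Av(W*Y_s)=\Av(W)$. Since $\Gamma'\supseteq\Gamma$, the function $\widehat\rho$ vanishes at the nonzero points of the dual of $\Gamma'$, and so $\Av(W*\rho)=\int W$. Hence
$$\Av(W)-\int W=\Av(W*\nu_s).$$
The function $W*\nu_s$ is supported in a ball $B$ of bounded radius. We have $\Av(\one_B)\ll1$, because $v+\Gamma'$ is a union of $[\Gamma':\Gamma]$ cosets of $\Gamma$ and $\delta\le1$. By the Cauchy--Schwarz inequality,
$$|\Av(W*\nu_s)|^2\ll\Av(|W*\nu_s|^2)=\iint\Av(W_{y,y'})\dd\nu_s(y)\dd\nu_s(y').$$
We replace $\Av(W_{y,y'})$ by $\int W_{y,y'}$, with an error at most $\D(W_{y,y'},\Gamma')$. The double integral then becomes $\|W*\nu_s\|_2^2$, which proves (ii).
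\end{proof}

\subsection{Random chains of lattices}
\begin{pro}\label{chain}
Let $k\ge0$. For $1\le i\le k$, let $S_i\ge1$ and let $\cS_i$ be a coprime set, all conjugates of whose elements have modulus $\asymp S_i$. Let $\Gamma$ have mesh $\delta_0\le1$ and put $\delta_i=\delta_0/(S_1\cdots S_i)$. Then, for every wave $W$ of size $\xi$ and every $J>n$,
$$\mathbb E\,\D\bigl(W,(s_1\cdots s_k)^{-1}\Gamma\bigr)\ll\sum_{i=1}^k\Bigl(\frac{\log(2+\xi)}{|\cS_i|}\Bigr)^{2^{-i}}+(\delta_k+\xi\delta_0\delta_1\cdots\delta_k)^J,$$
where $\mathbb E$ is the average over $(s_1,\dots,s_k)\in\cS_1\times\dots\times\cS_k$.
\end{pro}
\begin{proof}
We argue by induction on $k$. Integration by parts gives $\widehat W(\zeta)\ll((1+\xi)/|\zeta|)^J$, and the points of the dual of $\Gamma$ are $\gg1/\delta_0$ apart. Poisson summation thus gives $\D(W,\Gamma)\ll(\delta_0+\xi\delta_0)^J$, which is the case $k=0$.

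For $k\ge1$, apply Lemma \ref{step}(ii) with $s=s_1$ and $\Gamma'=(s_1\cdots s_k)^{-1}\Gamma$. The measure $\nu_{s_1}$ does not depend on $s_2,\dots,s_k$. For fixed $s_1,y,y'$ we may therefore apply the induction hypothesis, with $2J$ in place of $J$, to the wave $W_{y,y'}$ of size $\xi\delta_0$ and the lattice $s_1^{-1}\Gamma$ of mesh $\delta_1$. Together with Lemma \ref{step}(i), this gives
$$\mathbb E\,\D(W,\Gamma')^2\ll\frac{\log(2+\xi)}{|\cS_1|}+\sum_{i=2}^k\Bigl(\frac{\log(2+\xi)}{|\cS_i|}\Bigr)^{2^{1-i}}+(\delta_k+\xi\delta_0\cdots\delta_k)^{2J}.$$
The Cauchy--Schwarz inequality completes the induction.
\end{proof}

\section{Conjectural framework}\label{SecFrame}
From now on, $\A/F$ is an abelian variety of dimension $g\ge1$ with CM over $F$. By this we mean that $\mathrm{End}_F(\A)\otimes\Q$ contains a product of CM fields of total degree $2g$. The reflex field $E$ is a CM subfield of $F$, so $F$ is totally complex. We write $[F:\Q]=n=2m$ and $[E:\Q]=2m_0$. We also fix a finite abelian extension $K/F$, which may be $F$ itself.

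\subsection{The Chebotarev--Sato--Tate group}
We recall the main theorem of complex multiplication \cite[\S7]{SerreTate}. There are algebraic Hecke characters $\psi_1,\dots,\psi_g$ of $F$, with a common modulus $\fm$, such that the Frobenius eigenvalues at a prime $\p\nmid\fm$ are the $\psi_j(\p)$ and their complex conjugates. For each $j$ there is a CM type $\Sigma_j$ of $E$ such that
$$\psi_j((\alpha))=\prod_{\sigma\in\Sigma_j}\sigma(\N_{F/E}\alpha)\qquad(\alpha\in F^\times,\ \alpha\equiv1\bmod\fm).$$
We take $\fm$ divisible by the conductor of $K/F$. All sums and counts below are restricted to integral ideals coprime to $\fm$. Put
$$\tilde g_\fa=\bigl(\psi_j(\fa)\N\fa^{-1/2}\bigr)_{j\le g}\in\mathrm U(1)^g,\qquad\theta(\fa)=(\tilde g_\fa,\sigma_\fa),$$
where $\sigma_\fa\in\Gal(K/F)$ is the Artin symbol. The Sato--Tate conjecture is known for $\A$ (see \cite{Johansson}), and $\ST_F(\A)$ is the closed group generated by the $\tilde g_\fa$. Let $G$ be the closed group generated by the $\theta(\fa)$, and let $d=\dim G=\dim\ST_F(\A)$. If $\ST_F(\A)$ is connected, it has no nontrivial character of finite order, and so $G=\ST_F(\A)\times\Gal(K/F)$, as in \cite{Amri}.

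Let $\mathbb T=(\R/2\pi\Z)^{m_0}$, and let $\arg:(E\otimes\R)^\times\to\mathbb T$ be the coordinatewise argument. The types $\Sigma_j$ correspond to sign vectors $\mathbf v_j\in\{\pm1\}^{m_0}$. For $u\in\mathbb T$ and $z\in V^\times$, put
$$\vartheta(u)=\bigl((e^{i\mathbf v_j\cdot u})_{j\le g},\,1\bigr),\qquad\theta_\infty(z)=\vartheta(\arg\N_{F/E}z).$$
Then
\begin{equation}\label{ray}
\theta((\alpha))=\theta_\infty(\alpha)\qquad(\alpha\equiv1\bmod\fm).
\end{equation}
By weak approximation and the finiteness of the ray class group, $\vartheta(\mathbb T)$ is the identity component $G^\circ$, and the ray class group maps onto $G/G^\circ$. In particular $d\le m_0\le m$. The homomorphism $\theta_\infty$ is trivial on $\R_{>0}^m$ and maps $\mathrm U(1)^m$ onto $G^\circ$. The next lemma supplies many algebraic integers in its kernel.

\begin{lem}\label{kernel}
For every $S\ge1$ there is a coprime set $\cS$ with $|\cS|\gg S^m/\log2S$, such that each $s\in\cS$ has $\theta_\infty(s)=1$ and all conjugates of modulus $\asymp S$.
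\end{lem}
\begin{proof}
Let $F'$ be the Galois closure of $F$ over $\Q$, and let $\iota\in\Gal(F'/\Q)$ be a complex conjugation. Let $C$ be a large constant. By the Chebotarev theorem, $\gg S^m/\log2S$ primes $p\in[CS^m,2CS^m]$ split completely in the Hilbert class field of $F'$. For each of them, choose a generator $\varpi$ of a prime of $F'$ above $p$. By Dirichlet's unit theorem, we may assume that all conjugates of $\varpi$ have comparable moduli. Put $s=\N_{F'/F}(\varpi\cdot\iota\varpi)$. Then $\N s=p^2$, so these elements form a coprime set, and their conjugates have modulus $\asymp p^{2/n}\asymp S$. Since $E$ is a CM field, $\iota$ preserves $E$ and induces its complex conjugation. Hence $\N_{F/E}s=y\bar y$ with $y=\N_{F'/E}\varpi$. This number is totally positive, so $\theta_\infty(s)=1$.
\end{proof}

\subsection{Hecke $L$-functions}
For $\chi\in\widehat G$, write $\chi(\fa)=\chi(\theta(\fa))$ and $L(s,\chi)=\sum_\fa\chi(\fa)\N\fa^{-s}$. By \eqref{ray}, this is the $L$-function of a unitary Hecke character modulo $\fm$, whose infinity type is trivial on $\R_{>0}^m$ and has size $O(|\chi|)$. By Hecke's theorem it is entire when $\chi\ne1$. Fix $\beta\in[\frac12,1)$.

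\begin{hyp}\label{H}
For every $\chi\in\widehat G$, the function $L(s,\chi)$ has no zero with $\Re s>\beta$.
\end{hyp}

The Riemann hypothesis assumed in \cite{Amri,BFK} is the case $\beta=\frac12$.

\begin{lem}\label{charsum}
Assume Hypothesis \ref{H}. For $c\in\{1,\mu_F,\Lambda\}$, $\chi\ne1$, $y\ge1$, and $t\in\R$,
$$\sum_{\N\fa\le y}c(\fa)\chi(\fa)\N\fa^{it}\ll y^{\beta+\eps}(1+|\chi|+|t|)^\eps.$$
\end{lem}
\begin{proof}
This is Littlewood's classical argument \cite[Theorem 14.2]{Titchmarsh}. Put $Q=2+|\chi|+|\Im s|$. The convexity bound gives $L(s,\chi)\ll Q^{O(1)}$ for $\Re s\ge0$. The Borel--Carath\'eodory and three circles theorems then give $\log L(s,\chi)\ll(\log Q)^{a}$ for $\Re s\ge\beta+\eps/2$, with some $a=a(\eps)<1$. Thus $L$, $1/L$, and $L'/L$ are $O(Q^\eps)$ for $\Re s\ge\beta+\eps$. The truncated Perron formula gives the result.
\end{proof}

\section{Arithmetic applications}\label{SecArith}
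For $k\ge0$, put
$$c_k=\sum_{i=1}^ki2^i=(k-1)2^{k+1}+2.$$
We call $k\ge1$ \emph{admissible} if $(1-\beta)(c_k+2)\ge k+1$. Every large $k$ is admissible, and every $k\ge1$ is admissible if $\beta=\frac12$. For admissible $k$, set
\begin{equation}\label{eta}
\eta=\frac{k+5-4\beta}{2n+8c_k+8}.
\end{equation}

\subsection{Exponential sums over ideals and primes}
A \emph{phase of size $\xi$} is a smooth function $\phi:G\to\R$ whose derivatives of each order $j\ge1$ are $O_j(\xi)$. Our first estimate is unconditional.

\begin{pro}\label{typeI}
Fix $k\ge0$, $\eps_0>0$, and $w\in C_c^\infty(0,\infty)$. Let $M\ge1$, $0<\Delta\le1$, and $\xi>0$ satisfy
\begin{equation}\label{cond}
\xi^m\le M^{(k+1)/2-\eps_0}\Delta^{c_k}.
\end{equation}
Then, for $|t|\le\xi$ and every phase $\phi$ of size $\xi$,
$$\sum_\fa w\Bigl(\frac{\N\fa}M\Bigr)\N\fa^{it}e\bigl(\phi(\theta(\fa))\bigr)=\mathfrak M\int_Ge(\phi)\dd\mu+O(M^{1+\eps}\Delta+1),$$
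where $\mathfrak M=\mathfrak M(w,M,t)\ll M$ does not depend on $\phi$.
\end{pro}
\begin{proof}
We first pass to a lattice sum. Let $\mathcal U$ be the group of units congruent to $1$ modulo $\fm$. By Dirichlet's unit theorem there is a smooth function $\omega$ on $V^\times$, depending only on the ratios $|z_i|/|z_j|$ and supported where they are bounded, such that $\sum_{\upsilon\in\mathcal U}\omega(\upsilon z)=1$. Fix a ray class and an integral ideal $\fb$ in its inverse. The ideals of the class are the $(\alpha)\fb^{-1}$ with $\alpha\in\fb$ and $\alpha\equiv1\bmod\fm$, taken modulo $\mathcal U$. These $\alpha$ run over a coset $v+\fc$ of $\fc=\fb\fm$. Put $L=M^{1/n}$ and
$$a(z)=\omega(z)w\Bigl(\frac{\N z}{\N\fb}\Bigr),\qquad P(z)=(\N z)^{it}e\bigl(\phi(\theta_\infty(z)\theta(\fb)^{-1})\bigr).$$
Then $a\in C_c^\infty(V^\times)$, and by \eqref{ray} the class contributes
$$(M/\N\fb)^{it}\sum_{\alpha\in v+\fc}(aP)(\alpha/L).$$
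Replace the last sum by $M\covol(\fc)^{-1}\int aP$. After integrating over the arguments of the $z_j$ and rescaling by $\N\fb^{1/n}$, we obtain
$$\frac{M^{1+it}}{\covol(\fm)}\int_V\omega(z)w(\N z)(\N z)^{it}\dd z$$
times the mean of $e(\phi)$ over $G^\circ\theta(\fb)^{-1}$. The ray class group maps onto $G/G^\circ$, so summing over the classes gives a main term of the required form. It remains to prove that
\begin{equation}\label{goal}
\D(aP,L^{-1}\fc)\ll M^\eps\Delta+M^{-1}.
\end{equation}

We may assume that $k$ is the least nonnegative integer satisfying \eqref{cond}. Put $S_i=\Delta^{-2^i/m}$ for $1\le i\le k$, and $S=S_1\cdots S_k$. We claim that $S\le L$. This is clear for $k=0$. For $k\ge1$, comparing \eqref{cond} with its failure for $k-1$ gives $\Delta^{-k2^k}<M^{1/2}=L^m$, while $S^m=\Delta^{2-2^{k+1}}\le\Delta^{-k2^k}$.

Let $\cS_i$ be the set attached to $S_i$ by Lemma \ref{kernel}, and let $\Gamma=(S/L)\fc$, a lattice of mesh $\delta_0=S/L\le1$. For $s=s_1\cdots s_k$ with $s_i\in\cS_i$, put $\lambda=s/S\in V^\times$. All coordinates of $\lambda$ have modulus $\asymp1$, and $\theta_\infty(\lambda)=1$. Consequently $P(\lambda z)=(\N\lambda)^{it}P(z)$. Since $L^{-1}\fc=\lambda s^{-1}\Gamma$, a change of variables gives, for every such $s$,
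\begin{equation}\label{invariance}
\D(aP,L^{-1}\fc)=\N\lambda\cdot\D\bigl(a(\lambda\,\cdot)P,\ s^{-1}\Gamma\bigr).
\end{equation}
To remove $\lambda$ from the amplitude, fix $a_0\in C_c^\infty(V^\times)$ equal to $1$ on the supports of all the functions $a(\lambda\,\cdot)$. The Fourier transforms of these functions decay rapidly, uniformly in $\lambda$. Put
$$W_\zeta(z)=a_0(z)e(\Tr z\zeta)P(z).$$
This function does not depend on $s$. It is a wave of size $\xi+|\zeta|$, as one sees by moving a constant from the phase into the amplitude and cutting off the phase outside the support of $a_0$. Applying Fourier inversion to $a(\lambda\,\cdot)$ in \eqref{invariance} and averaging over $s_1,\dots,s_k$, we find
\begin{equation}\label{averaged}
\D(aP,L^{-1}\fc)\ll\int_V(1+|\zeta|)^{-2J}\,\mathbb E\,\D(W_\zeta,s^{-1}\Gamma)\dd\zeta.
\end{equation}
In the notation of Proposition \ref{chain}, we have $|\cS_i|^{-2^{-i}}\ll M^\eps\Delta$ and $\delta_0\cdots\delta_k\le\delta_k=1/L$. Moreover, by \eqref{cond},
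$$\xi\delta_0\cdots\delta_k=\xi L^{-k-1}\prod_{i=1}^kS_i^{\,i}=\bigl(\xi^mM^{-(k+1)/2}\Delta^{-c_k}\bigr)^{1/m}\le M^{-\eps_0/m}.$$
That proposition therefore gives
$$\mathbb E\,\D(W_\zeta,s^{-1}\Gamma)\ll(1+|\zeta|)^J\bigl(M^\eps\Delta+(L^{-1}+M^{-\eps_0/m})^J\bigr).$$
Inserting this in \eqref{averaged} with $J$ large proves \eqref{goal}.
\end{proof}

\begin{pro}\label{primes}
Assume Hypothesis \ref{H}. Let $k$ be admissible, let $\eta$ be given by \eqref{eta}, and fix $0<\eps_0<\eta$ and $w\in C_c^\infty(0,\infty)$. Put $T=x^{\eta-\eps_0}$. For $|t|\le T$ and every phase $\phi$ of size $T$, the function $\Psi=e(\phi)-\int_Ge(\phi)\dd\mu$ satisfies
$$\sum_\fa\Lambda(\fa)w\Bigl(\frac{\N\fa}x\Bigr)\N\fa^{it}\,\Psi(\theta(\fa))\ll\frac{x^{1+\eps}}T.$$
\end{pro}
\begin{proof}
We may assume that $x$ is large. By \eqref{eta},
\begin{equation}\label{Tbound}
T^{m+2c_k+2}\le x^{(k+1)/4+1-\beta-2\eps_0}\le x^{(k+1)/2-2\eps_0}.
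\end{equation}
Put $U=T^{1/(1-\beta)}$. Admissibility says that $U^{k+1}\le T^{c_k+2}$, so
\begin{equation}\label{Ubound}
T^{m+c_k}\le(x/U^2)^{(k+1)/2}x^{-2\eps_0}.
\end{equation}
Since $c_k\ge k+1$, this implies $x/U^2\ge T$. We use Vaughan's identity \cite[\S13.4]{IK},
$$\Lambda=\Lambda_{\le U}+\mu_{F,\le U}*\log\N-\mu_{F,\le U}*\Lambda_{\le U}*1+\mu_{F,>U}*\Lambda_{>U}*1,$$
where the subscripts restrict the norm. The first term contributes $O(U)$.

\smallskip\noindent\emph{Type I sums.} In the second and third terms, fix the product $\fb$ of the restricted variables, so that $\N\fb\le U^2$, and put $M=x/\N\fb\ge T$. By \eqref{Ubound}, condition \eqref{cond} holds with $\xi=T$ and $\Delta=1/T$. Apply Proposition \ref{typeI} to the phases $\phi(\theta(\fb)\,\cdot)$ and $0$, with the weights $w(y)$ and $w(y)\log y$. The main terms cancel by the definition of $\Psi$. The total is $O(x^\eps\sum_{\N\fb\le U^2}x/(T\N\fb))=O(x^{1+\eps}/T)$.

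\smallskip\noindent\emph{Type II sums.} In the last term, split the three variables into dyadic ranges, keeping only the boxes that meet the support of the weight. Separate the variables by writing $w(y)=\int\tilde w(\tau)y^{i\tau}\dd\tau$; the range $|\tau|>x$ is negligible. Now regard the M\"obius variable as one variable and the product of the other two as another. Both have norm greater than $U$. Calling the shorter one $\fb$, we must bound
$$\mathcal B=\sum_{\N\fa\asymp M}\ \sum_{\N\fb\asymp H}a(\fa)b(\fb)\Psi(\theta(\fa\fb)),\qquad U\ll H\le M,\quad MH\asymp x,$$
where $a(\fa),b(\fb)\ll x^\eps$. The sum $\sum_\fb b(\fb)\chi(\fb)$ is a product of one or two sums covered by Lemma \ref{charsum}.

Let $\nu$ be the measure on $G$ with mass $b(\fb)$ at each $\theta(\fb)$, minus $(\sum_\fb b(\fb))\mu$. Then
\begin{equation}\label{nu}
\sum_\fb b(\fb)\Psi(u\theta(\fb))=\int_Ge(\phi(uh))\dd\nu(h),\qquad\widehat\nu(\chi)\ll x^\eps(1+|\chi|)^\eps H^\beta.
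\end{equation}
The bound includes $\chi=1$, for which $\widehat\nu$ vanishes. We also have $|\nu|\ll x^\eps\nu^+$, where $\nu^+$ is $H\mu$ plus a unit mass at $\theta(\fb)$ for every $\fb$ of norm at most $CH$, with a suitable constant $C$. The measure $\nu^+$ has mass $O(H)$, and its nontrivial Fourier coefficients satisfy the bound in \eqref{nu}.

We now localize $\nu$. Put $R=H^{2-2\beta}T^{-2}$. Then $R\gg1$, so we may choose $\delta\asymp R^{-1/m}$ smaller than $1$ and than the injectivity radius of $G$. Let $\kappa\ge0$ be a fixed smooth bump, rescaled to have integral $1$ and support in the ball of radius $\delta$ about the identity. Since $d\le m$,
$$\sum_\chi|\widehat\kappa(\chi)|^2(1+|\chi|)^\eps\ll\delta^{-d-\eps}\ll x^\eps R.$$
For $z\in G$, put
$$\dd\nu_z(h)=\kappa(zh^{-1})\dd\nu(h),\qquad B_z(u)=\int_Ge(\phi(uh))\dd\nu_z(h).$$
Write $\|\nu_z\|$ for the total variation. By Parseval's identity and the relation $RH^{2\beta}=H^2/T^2$,
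\begin{align}
\int_G\|\nu_z\|^2\dd\mu(z)&\ll x^\eps\|\kappa*\nu^+\|_2^2\ll x^\eps(H^2+RH^{2\beta})\ll x^\eps H^2,\label{mass}\\
\int_G|\widehat\nu_z(\chi)|^2\dd\mu(z)&=\sum_{\chi'}|\widehat\kappa(\chi')|^2|\widehat\nu(\chi\chi')|^2\ll x^\eps(1+|\chi|)^\eps\frac{H^2}{T^2}.\notag
\end{align}
The Fourier coefficients $f_\chi$ of $e(\phi)$ satisfy $\sum|f_\chi|^2=1$ and $\sum|f_\chi|^2|\chi|^2\ll T^2$. Hence $\sum|f_\chi|^2(1+|\chi|)^\eps\ll x^\eps$, and Parseval's identity in $u$ gives
\begin{equation}\label{energy}
\iint|B_z(u)|^2\dd\mu(u)\dd\mu(z)=\sum_\chi|f_\chi|^2\int_G|\widehat\nu_z(\bar\chi)|^2\dd\mu(z)\ll x^\eps\frac{H^2}{T^2}.
\end{equation}

Choose a nonnegative $w_1\in C_c^\infty(0,\infty)$ with $w_1(\N\fa/M)\ge1$ on the range of $\fa$. As $\nu=\int\nu_z\dd\mu(z)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\mathcal B|^2\ll x^\eps M\int_G\sum_\fa w_1\Bigl(\frac{\N\fa}M\Bigr)|B_z(\theta(\fa))|^2\dd\mu(z).
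\end{equation}
Here
$$|B_z(u)|^2=\iint e\bigl(\phi(uh)-\phi(uh')\bigr)\dd\nu_z(h)\dd\overline{\nu_z}(h'),$$
and $h,h'$ lie within $2\delta$ of each other. The phases that occur therefore have size $T\delta$. Since $M\ge H$ and $(k+1)/2\ge2-2\beta$, we have
$$M^{(k+1)/2}H^{2-2\beta}\gg x^{(k+1)/4+1-\beta}.$$
It follows from \eqref{Tbound} that
$$(T\delta)^mT^{2c_k}\asymp T^{m+2c_k+2}H^{2\beta-2}\ll M^{(k+1)/2}x^{-2\eps_0}.$$
Thus \eqref{cond} holds with $\xi=T\delta$ and $\Delta=T^{-2}$. Also $M\gg U\ge T^2$. Proposition \ref{typeI}, with $t=0$, now gives
$$\sum_\fa w_1\Bigl(\frac{\N\fa}M\Bigr)|B_z(\theta(\fa))|^2=\mathfrak M\int_G|B_z|^2\dd\mu+O\bigl(M^{1+\eps}T^{-2}\|\nu_z\|^2\bigr).$$
Inserting this in \eqref{CS} and using \eqref{mass} and \eqref{energy}, we obtain $|\mathcal B|^2\ll x^\eps M^2H^2T^{-2}$, as required.
\end{proof}

\subsection{Effective Chebotarev--Sato--Tate distribution}
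\begin{definition}
A set $\Omega\subseteq G$ is \emph{piecewise smooth} if it is a finite Boolean combination of sets $\{f_j>0\}$, where the $f_j:G\to\R$ are $C^\infty$ and satisfy, for every $\eps>0$,
\begin{equation}\label{sublevel}
\mu\{|f_j|\le\delta\}\ll\delta^{1-\eps}\qquad(0<\delta\le1).
\end{equation}
\end{definition}
Condition \eqref{sublevel} holds whenever $0$ is a regular value of $f_j$. Thus all domains with smooth boundary are piecewise smooth, as are their finite unions and intersections. Locally constant $f_j$ impose Chebotarev conditions.

\begin{thm}\label{main}
Let $F$ be a number field of degree $n$, let $\A/F$ be an abelian variety with CM over $F$, and let $K/F$ be a finite abelian extension. Assume Hypothesis \ref{H}, let $k$ be admissible, and put
$$\eta=\frac{k+5-4\beta}{2n+24+(k-1)2^{k+4}}$$
as in \eqref{eta}. Then, for every piecewise smooth $\Omega\subseteq G$ and $x\ge2$,
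$$\#\{\N\p\le x:(\tilde g_\p,\sigma_\p)\in\Omega\}=\mu(\Omega)\pi_F(x)+O(x^{1-\eta+\eps}).$$
The implied constant depends on $\Omega$ only through the number of the $f_j$, bounds for them and their derivatives, and the constants in \eqref{sublevel}.
\end{thm}
\begin{proof}
By inclusion and exclusion, we may assume that $\Omega=\bigcap_{j\le r}\{f_j>0\}$. Fix a small $\eps_0>0$, and put $T=x^{\eta-\eps_0}$ and $\delta=x^{\eps_0}/T$. By the \emph{smoothing} of an interval we mean the convolution of its indicator function with a fixed nonnegative smooth bump, rescaled to have integral $1$ and support in $[-\delta,\delta]$. For an interval of bounded length, the Fourier transform of the smoothing is $O((1+|\xi|)^{-1}(1+\delta|\xi|)^{-J})$ for every $J$. It has $L^1$-norm $O(\log x)$, and the range $|\xi|>T/2\pi$ is negligible.

Let $\mathcal H$ be a product of at most $r$ functions $h_j\circ f_j$, where the $h_j$ are such smoothings. Let $v$ be the smoothing of $[-\log2,0]$, and fix $w\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $v\circ\log$. Apply Fourier inversion to $v$ and to each $h_j$. The phases $\sum_j\xi_jf_j$ with $|\xi_j|\le T$ have size $T$, so Proposition \ref{primes} gives
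$$\sum_\fa\Lambda(\fa)\,v\Bigl(\log\frac{\N\fa}x\Bigr)\Bigl(\mathcal H(\theta(\fa))-\int_G\mathcal H\dd\mu\Bigr)\ll\frac{x^{1+\eps}}T.$$
Since $\sum_{\N\fa=l}\Lambda(\fa)\le n\log l$ for every integer $l$, replacing $v$ by the sharp cutoff costs $O(\delta x\log x)$. Therefore
\begin{equation}\label{smoothcount}
\sum_{x/2<\N\fa\le x}\Lambda(\fa)\Bigl(\mathcal H(\theta(\fa))-\int_G\mathcal H\dd\mu\Bigr)\ll\delta x^{1+\eps}.
\end{equation}
Let $h$ be the smoothing of $[0,1+\max_j\|f_j\|_\infty]$ and $h_0$ that of $[-2\delta,2\delta]$. Then
$$\Bigl|\one_\Omega-\prod_jh\circ f_j\Bigr|\le\sum_jh_0\circ f_j,\qquad\int_Gh_0\circ f_j\dd\mu\ll\delta^{1-\eps}$$
by \eqref{sublevel}. Applying \eqref{smoothcount} to the product and to each $h_0\circ f_j$, we see that it also holds for $\mathcal H=\one_\Omega$. We sum over dyadic ranges and discard the higher prime powers, which contribute $O(x^{1/2}\log x)$; note that $\eta<\frac12$. Partial summation then gives the theorem with error $O(x^{1-\eta+2\eps_0+\eps})$, and $\eps_0$ is arbitrary.
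\end{proof}

\begin{rem}\label{size}
\begin{enumerate}
\item For $\beta=\frac12$, the choices $k=2,3,4$ give
$$\eta=\frac5{2n+88},\qquad\frac6{2n+280},\qquad\frac7{2n+792}.$$
When $n=2d$, the first of these exceeds $1/(d+1)$ exactly when $d\ge84$.
\item For fixed $\beta<1$ and large $n$, the integer $k=\lfloor\log_2n-2\log_2\log_2n\rfloor$ is admissible and has $c_k\ll n/\log n$. It gives
$$\eta=\frac{\log_2n-2\log_2\log_2n+O(1)}{2n}.$$
\item Each differencing step enlarges the range of the phases by nearly a factor $M^{1/n}$, but takes a square root of the saving. This is why the method gains a factor $\log n$ and no more.
\end{enumerate}
\end{rem}

\subsection{Frobenius traces}
In the rest of the paper we take $K=F$ and assume that $G=\ST_F(\A)$ is connected. The normalized Frobenius trace is $\tr\tilde g_\p$, where $\tr(z_1,\dots,z_g)=2\Re\sum_jz_j$. To treat all intervals, we need \eqref{sublevel} at the critical values of $\tr$ as well.

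\begin{lem}\label{tracelevel}
If $d\ge2$, then $\mu\{|\tr-c|\le\delta\}\ll\delta^{1-\eps}$ uniformly for $c\in\R$ and $0<\delta\le1$.
\end{lem}
\begin{proof}
The map $\vartheta$ carries the Haar measure of $\mathbb T$ to $\mu$. Write $u=(u_1,u')$ and $\mathbf v_j=\pm(1,\mathbf v_j')$. Then
$$\tr\vartheta(u)=2\Re\bigl(e^{iu_1}Z(u')\bigr),\qquad Z(u')=\sum_je^{i\mathbf v_j'\cdot u'}.$$
Fix $u'$ and put $r=2|Z(u')|$. We claim that the set of $u_1$ with $|r\cos u_1-c|\le\delta$ has measure
\begin{equation}\label{arcsine}
\ll\min\{1,\ \delta|r^2-c^2|^{-1/2}\}\le\delta^{1-\eps}|r^2-c^2|^{-(1-\eps)/2}.
\end{equation}
If $|r-|c||\ge2\delta$, this follows from the density $\pi^{-1}(r^2-y^2)^{-1/2}$ of $y=r\cos u_1$. Otherwise it follows from the general bound $O(\sqrt{\delta/(r+\delta)})$, since then $|r^2-c^2|\le4\delta(r+\delta)$.

It remains to bound $\int|4|Z|^2-c^2|^{-a}\dd u'$ for $0<a<\frac12$. Since $d\ge2$, the vectors $\mathbf v_j'$ are not all equal, so $|Z|^2$ has a nonconstant term with a positive integer coefficient. Hence $|4|Z|^2-c^2|$ is the modulus of a polynomial in the variables $e^{2iu_2},\dots,e^{2iu_{m_0}}$, of degree at most $2$ in each, which has a nonzero coefficient independent of $c$. For a polynomial $Q$ of degree at most $2$ in one variable and any nonzero coefficient $b$ of $Q$, we have
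$$\int_{|z|=1}|Q(z)|^{-a}\,|\mathrm dz|\ll_a|b|^{-a}.$$
Indeed, $|Q(z)|$ is the Mahler measure of $Q$, which is at least $|b|/2$, times at most two factors $|z-\alpha|/\max\{1,|\alpha|\}$. The $(-2a)$-th power of each factor has bounded integral, so the Cauchy--Schwarz inequality applies. Using this bound in one variable after another, and then \eqref{arcsine}, proves the lemma.
\end{proof}

\begin{thm}\label{trace}
Let $\A/F$ have CM over $F$ and a connected Sato--Tate group of dimension $d\ge2$. Assume Hypothesis \ref{H}, and let $\eta$ be as in Theorem \ref{main}. Then, uniformly for intervals $I\subseteq[-2g,2g]$,
$$\#\{\N\p\le x:\tr\tilde g_\p\in I\}=\mu(\tr^{-1}I)\,\pi_F(x)+O(x^{1-\eta+\eps}).$$
\end{thm}
\begin{proof}
Apply Theorem \ref{main} to the functions $\pm(\tr-c)$, where $c$ is an endpoint of $I$. By Lemma \ref{tracelevel}, they satisfy \eqref{sublevel} uniformly.
\end{proof}

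\begin{rem}
Let $\ell=2g+1\ge5$ be prime, and let $\A$ be the Jacobian of $Y^2=X^\ell+1$ over $F=\Q(\zeta_\ell)$. Its CM type is nondegenerate \cite{Kubota}, so $\ST_F(\A)=\mathrm U(1)^g$ and $n=2d=2g$; see also \cite{FGL}. Under GRH, Theorem \ref{trace} improves on \eqref{amri} for every $\ell\ge173$. For $\ell=1009$, for instance, the saving $1/505$ becomes $3/1148>1/383$. Under Hypothesis \ref{H} with any fixed $\beta<1$, the saving is $(1+o(1))(\log_2g)/(4g)$ as $\ell\to\infty$.
\end{rem}

\subsection{Boundaries of higher codimension}
\begin{thm}\label{thin}
Let $\A/F$ have CM over $F$, with a connected Sato--Tate group $G$ of dimension $d$ and a reflex field of degree $2m_0$. The following hold unconditionally.
\begin{enumerate}[label=(\roman*)]
\item Let $0\le q\le d-2$, and let $\Omega\subseteq G$ be measurable with $C_{\partial\Omega}<\infty$. Then
$$\#\{\N\p\le x:\tilde g_\p\in\Omega\}=\mu(\Omega)\pi_F(x)+O\bigl(C_{\partial\Omega}\,x^{1-(d-q)/m_0}+x^{1/2}\bigr).$$
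For $m_0=d$ the error is $O(C_{\partial\Omega}\,x^{q/d}+x^{1/2})$.
\item Let $0\le q\le d-1$. For every large $x$ there is a finite set $\Omega\subset G$ with $C_{\partial\Omega}\ll1$ and $\#\{\N\p\le x:\tilde g_\p\in\Omega\}\gg x^{q/d}/\log x$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), the closed set $Z=\partial\Omega$ has $(d-1)$-dimensional Hausdorff measure zero, so $G\setminus Z$ is connected. Hence either $\Omega$ or its complement is contained in $Z$, and it suffices to count the primes with $\tilde g_\p\in Z$. The primes that are ramified or of degree greater than one over $\Q$ number $O(x^{1/2})$.

Consider the other primes of norm at most $x$ in one ray class, and fix an integral ideal $\fb$ in the inverse class. Write $\p\fb=(\alpha)$ with $\alpha\equiv1\bmod\fm$. After multiplying by a unit congruent to $1$, all conjugates of $\alpha$ are $O(x^{1/n})$. Then $y=\N_{F/E}\alpha$ is an integer of $E$ whose conjugates are $O(x^{1/(2m_0)})$, and $\vartheta(\arg y)=\tilde g_\p\tilde g_\fb$.

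Let $\Delta=cx^{-1/m_0}$ with $c>0$ small. Suppose that $\p$ and $\p'$ give points $\arg y$ and $\arg y'$ within $2\Delta$ of each other. All conjugates of the algebraic integer $y\bar y'-\bar yy'$ are then $O(c)$, so it vanishes. With $\fq=\N_{F/E}\p$ and $\fq'=\N_{F/E}\p'$, this gives $\fq\bar\fq'=\bar\fq\fq'$. The prime $\fq$ is unramified of degree one, so $\fq\ne\bar\fq$, and therefore $\fq=\fq'$. Thus the balls of radius $\Delta$ about the points $\arg y$ cover each point of $\mathbb T$ at most $n$ times. Those with $\tilde g_\p\in Z$ are mapped by $\vartheta$ into a translate of $Z^{(C\Delta)}$, for some constant $C$. Their number is therefore
$$\ll\Delta^{-m_0}\mu(Z^{(C\Delta)})\ll C_{\partial\Omega}\,x^{1-(d-q)/m_0}.$$

For (ii), fix a subtorus of $G$ of dimension $q$. By averaging, one of its translates lies within $x^{-1/d}$ of $\tilde g_\p$ for $\gg\pi_F(x)x^{-(d-q)/d}\gg x^{q/d}/\log x$ primes of norm at most $x$. Keep at most $x^{q/d}$ of these primes, and let $\Omega=\partial\Omega$ be the set of their Frobenius elements. For $\Delta\ge x^{-1/d}$, the set $\Omega^{(\Delta)}$ lies within $2\Delta$ of the translate, so its measure is $O(\Delta^{d-q})$. For $\Delta<x^{-1/d}$, its measure is $O(x^{q/d}\Delta^d)=O(\Delta^{d-q})$. Hence $C_{\partial\Omega}\ll1$.
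\end{proof}

\begin{rem}
For $0<q\le d-2$, part (i) has a smaller exponent than the conditional bound \eqref{amri} whenever $m_0<2d-q$. The equality $m_0=d$ holds for every nondegenerate CM type of a Galois CM field. In that case part (ii) shows that the exponent in (i) is optimal for $q\ge d/2$. For smaller $q$, the term $x^{1/2}$ comes only from the primes of degree greater than one.
\end{rem}

\end{document}
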